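\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\wth}[1]{\widehat{\widetilde{#1}}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\br}{\mathbf r}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}

\title{Completeness of the Casoratian multisoliton solutions\\ to the lattice Boussinesq equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The lattice Boussinesq equation is known to have multisoliton solutions in Casoratian form. We prove a converse that involves no ansatz. If a nondegenerate solution on $\Z^2$ approaches the linear background fast enough along a dense set of rays, then it is a Casoratian solution. Nothing is assumed about its size between the rays. We determine exactly which Casoratians arise, and show that their approach to the background is exponential away from finitely many lines. The lattice parameters may be real or complex, and the required algebraic rate of decay is sharp.
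\end{abstract}

\section{Introduction}

A multidimensionally consistent lattice equation comes with a Lax pair and a B\"acklund transformation, and these produce many explicit solutions. It is harder to say which solutions are obtained in this way. We take up this question for the lattice Boussinesq (BSQ) equation \cite{NPCQ,TN},
\begin{equation}\label{BSQ}
\wt w=u\wt u-v,\qquad \wh w=u\wh u-v,\qquad
(\wh u-\wt u)(w-u\wth u+\wth v)=p-q .
\end{equation}
Here $\wt u=u_{n+1,m}$, $\wh u=u_{n,m+1}$ and $p\ne q$. By a solution we mean a complex-valued triple $(u,v,w)$ defined on all of $\Z^2$.

Hietarinta and Zhang \cite{HZ} constructed $N$-soliton solutions of \eqref{BSQ} from Casoratians, and Maruno and Kajiwara \cite{MK} did so for its one-component form. Later work gave solitons of extended BSQ systems \cite{HZ2,ZZN}, Cauchy matrix formulae \cite{FZZ}, elliptic solutions \cite{NSZ} and oscillatory solutions \cite{YSZ}; see the review \cite{HZ3}. These results are constructions, and we know of no earlier characterization of the multisolitons by their behaviour at infinity.

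The closest results in that direction concern other equations. For lattice equations of KdV type, Butler and Joshi \cite{BJ,Bu} recovered the $N$-soliton formula from a potential that is \emph{assumed} to be reflectionless. In the continuum, Liu and Wei \cite{LW} classified the multiple-end solutions of the elliptic sine-Gordon equation, and Liu, Wei and Yang \cite{LWY} proved that real lump-type solutions of the Boussinesq equation are rational. Both papers use control of the solution in the whole plane.

In this paper we show that decay along countably many rays is enough to force a solution of \eqref{BSQ} into Casoratian form. The absence of reflection and the finiteness of the number of solitons are part of the conclusion. The key point is special to the lattice: the transfer matrix between two nearby rays is a rational function of low degree in the spectral parameter, so it can be estimated without any information on the fields between them.

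Several classical ideas are used. They are Jost solutions for third-order problems \cite{DTT}, the discrete Levinson method \cite{BL}, the link between a ray and a stationary point of the phase \cite{ZM}, and the description of solitons by finitely many linear conditions on polynomials \cite{Wi}. Polynomial inequalities also underlie the Liouville theorem for discrete harmonic functions in \cite{BLMS}.

Section \ref{sec2} describes the background and the Lax pair. Section \ref{sec3} states the main result and examines its hypotheses. The proof is in Appendix \ref{A}.

\section{The background and the Lax pair}\label{sec2}

Fix $a,b\in\C\setminus\{0\}$ with $b^3-a^3=p-q$, and let $\omega=e^{2\pi i/3}$. The background solution of \cite{HZ} is
\begin{equation}\label{bg}
u_0=an+bm+c_1,\qquad v_0,\,w_0=\tfrac12u_0^2\pm\bigl(\tfrac12(a^2n+b^2m)+c_2\bigr).
\end{equation}
Solitons shift the constants $c_1,c_2$, so we measure the distance from \eqref{bg} by quantities that do not involve them. Put $\sigma=v+w-u^2$, and attach to the edge from $(n,m)$ to $(n+1,m)$ the numbers
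\begin{equation}\label{dV}
A=\wt u-u,\qquad d=|A-a|+|\sigma|+|\wt\sigma|,\qquad V=a^3-A^3-A(\sigma+2\wt\sigma).
\end{equation}
For an edge in the $m$ direction, replace $a$ by $b$ and tildes by hats. On the background $d=V=0$.

A \emph{direction} is a vector $\theta\in\R^2$ with $|\theta_1|+|\theta_2|=1$. For $\theta_1\theta_2\neq0$, a \emph{ray} with direction $\theta$ is a lattice path $x_0=0,x_1,x_2,\dots$ with steps $(\operatorname{sgn}\theta_1,0)$ or $(0,\operatorname{sgn}\theta_2)$ such that $x_j=j\theta+O(1)$. The ray is \emph{flat} if on its $j$-th edge
\begin{equation}\label{flat}
d_j=o(j^{-2}),\qquad V_j=o(j^{-3}).
\end{equation}
Since $V=O(d)$ for small $d$, the single condition $d_j=o(j^{-3})$ is sufficient. A solution is \emph{nondegenerate} if, for all $n,m$,
\begin{equation}\label{nd}
w_{n,m}-u_{n,m}u_{n+2,m}+v_{n+2,m}\ne0,\qquad
w_{n,m}-u_{n,m}u_{n,m+2}+v_{n,m+2}\ne0 .
\end{equation}
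For diagonal pairs of sites the corresponding inequality is already contained in \eqref{BSQ}.

We use the Lax pair of \cite{NPCQ,TN} in the form
\[
\mathcal L=\begin{pmatrix}\wt u&1&0\\-\wt v&0&1\\ \la+a^3+u\wt v-\wt uw&-w&-u\end{pmatrix},
\qquad\det\mathcal L=\la+a^3,
\]
with $\mathcal M$ the analogous matrix in the $m$ direction. The first two equations of \eqref{BSQ} give $\wh v-\wt v=\wth u(\wh u-\wt u)$. With these relations, $\wh{\mathcal L}\mathcal M-\wt{\mathcal M}\mathcal L$ is a nonzero matrix times $(\wh u-\wt u)(w-u\wth u+\wth v)-(p-q)$.

The first equation of \eqref{BSQ} can also be written as $\wt v-v=\wt\sigma+\wt uA$. From this,
\begin{equation}\label{L}
L:=\wt U^{-1}\mathcal LU=\begin{pmatrix}A&1&0\\-\wt\sigma&A&1\\ \la+V&-\sigma-\wt\sigma&A\end{pmatrix},
\qquad U=\begin{pmatrix}1&0&0\\-u&1&0\\v&-u&1\end{pmatrix},
\end{equation}
and $M$ is defined likewise. The ordered product of the matrices $L^{\pm1},M^{\pm1}$ along a path from $x$ to $x'$ depends only on the end points. We denote it by $T(x,x';\la)$, and put $T(x;\la)=T(0,x;\la)$.

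At $\la=-a^3$ the right and left kernels of $\mathcal L$ are spanned by $(1,-\wt u,\wt v)^T$ and $(w,u,1)$. Hence the first condition in \eqref{nd} says that
\begin{equation}\label{nd2}
\ker\wt L\cap\operatorname{im}L=0\quad\text{at }\la=-a^3 .
\end{equation}

On the background $L=a+\Lambda(\la)$ and $M=b+\Lambda(\la)$, where $\Lambda$ is the companion matrix with $\Lambda^3=\la$. Throughout we write $\la=\ka^3$ and $x=(n,m)$, and set
\[
e(x;\ka)=(a+\ka)^n(b+\ka)^m,\qquad \mu(\ka)=(\log|a+\ka|,\log|b+\ka|),
\]
\[
\br(\ka)=(1,\ka,\ka^2)^T,\qquad \br^*(\ka)=(\ka^2,\ka,1),\qquad S_\ka=\operatorname{diag}(1,\ka,\ka^2).
\]
Then $\br,\br^*$ are right and left eigenvectors of $\Lambda$ with eigenvalue $\ka$, and $|e(x;\ka)|=\exp(x\cdot\mu(\ka))$.

\section{Casoratians and their completeness}\label{sec3}

\subsection{The main result}

Let $\cE_k$ be the space of functionals spanned by $\delta_k^{(i)}:R\mapsto R^{(i)}(k)$, $i\ge0$, acting on functions $R(\ka)$. A finite-dimensional subspace $W$ of $\bigoplus_{k\ne-a,-b}\cE_k$ is \emph{admissible} if it is invariant under $y\mapsto y(\ka^3\,\cdot\,)$. Let $y_1,\dots,y_N$ be a basis, and let $\Gamma$ be the matrix of this map. Form the columns
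\[
\psi(x,l)=\bigl(y_i(\ka^l e(x;\ka))\bigr)_{i=1}^N,\qquad\text{so that}\qquad \psi(x,l+3)=\Gamma\psi(x,l).
\]
Denoting a determinant by the values of $l$ in its columns, put
\begin{align*}
f&=|0,\dots,N-1|,& g&=|0,\dots,N-2,N|,\\
h&=|0,\dots,N-2,N+1|,& s&=|0,\dots,N-3,N-1,N|.
\end{align*}
Here $s=0$ if $N=1$, and $f=1$, $g=h=s=0$ if $N=0$. The Casoratian formula of \cite{HZ} is
\begin{equation}\label{cas}
u=u_0-\frac gf,\qquad v=v_0-u_0\frac gf+\frac hf,\qquad w=w_0-u_0\frac gf+\frac sf .
\end{equation}
The $N$-soliton solutions of that paper correspond to
\begin{equation}\label{HZentries}
y_i=\sum_{\nu=1}^3\varrho_{i,\nu}\,\delta_{-\omega^\nu k_i},\qquad \Gamma=\operatorname{diag}(-k_i^3),
\end{equation}
and its Toeplitz solutions to derivatives of these functionals. If the $k_i^3$ are distinct, then $f$ has no zeros on $\Z^2$ when the $\varrho_{i,\nu}$ avoid countably many hypersurfaces.

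Two numbers $k\ne k'$ with $k^3=k'^3$ are \emph{tied} if $\mu(k)=\mu(k')$. In that case $-a$ and $-b$ lie on the perpendicular bisector of $k$ and $k'$, which passes through $0$. So ties occur only if $a/b$ and $k^3/a^3$ are real. We call $W$ \emph{non-oscillating} if, for every tied pair, both the intersection of $W$ with $\cE_k\oplus\cE_{k'}$ and its projection to $\cE_k\oplus\cE_{k'}$ split into a subspace of $\cE_k$ plus a subspace of $\cE_{k'}$.

\begin{prop}\label{main}
Let $ab\ne0$ and $b^3-a^3=p-q\neq0$. For a solution of \eqref{BSQ} on $\Z^2$ the following are equivalent.
\begin{enumerate}
\item[(i)] It is nondegenerate, and the directions that carry a flat ray are dense.
\item[(ii)] It is given by \eqref{cas}, for some $c_1,c_2$ and some admissible non-oscillating $W$ such that $\det\Gamma\ne0$ and $f$ has no zeros on $\Z^2$.
\item[(iii)] It is nondegenerate, and there are finitely many lines through $0$ such that $d\le Ce^{-c|x|}$, with $c>0$, in each closed cone that meets these lines only at $0$.
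\end{enumerate}
Moreover, every admissible $W$ for which $f$ has no zeros gives a nondegenerate solution.
\end{prop}

That \eqref{cas} solves \eqref{BSQ} is the result of \cite{HZ}; a short proof is included below. The main new assertion is (i)$\Rightarrow$(ii). Its decay hypothesis concerns only the tails of countably many rays, which may form a set of density zero in $\Z^2$.

The non-oscillation condition is void if $a/b\notin\R$, and also if $\Gamma$ has no eigenvalue in $a^3\R$. For \eqref{HZentries} with distinct $k_i^3$, it says that no $y_i$ contains both members of a tied pair. The solutions that violate it, such as those with real $a,b,k_i$ and $\varrho_{i,2}=\overline{\varrho_{i,1}}\neq0$, do not satisfy (i).

\subsection{The role of the decay rate}

In \eqref{flat} one cannot replace $o$ by $O$. Let $W$ be spanned by $\delta_0'+c\,\delta_0$, with $c$ such that $\zeta=n/a+m/b+c$ has no zeros on $\Z^2$. Then $\Gamma=0$, and \eqref{cas} is the nondegenerate solution
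\[
u=u_0-1/\zeta,\qquad v=v_0-u_0/\zeta,\qquad w=w_0-u_0/\zeta .
\]
Here $\sigma=-\zeta^{-2}$, $A-a=(a\zeta\wt\zeta)^{-1}$ and $V=-\zeta^{-3}+O(\zeta^{-4})$, and similarly in the $m$ direction. So $d_j=O(j^{-2})$ and $V_j=O(j^{-3})$ on every ray with $\theta_1/a+\theta_2/b\neq0$, while (iii), and hence (ii), fails.

\subsection{The role of nondegeneracy}

Condition \eqref{nd} cannot be omitted either. Take $N=1$ and $y_1=c\,\delta_k+\delta_{\omega k}$ with generic $c$, and let $k\to-a$. The fields have finite limits, which solve \eqref{BSQ}. The pair $(g/f,h/f)$ tends to $(-a,a^2)$ for $n<0$ and to $(-\omega a,\omega^2a^2)$ for $n>0$. The limit is therefore a background on each side of the line $n=0$, and every ray is flat. But at $n=-1$ the first expression in \eqref{nd} equals $a^2(1+\omega+\omega^2)=0$, so this solution is not of the form (ii).

\section{Conclusions}

We have turned the Casoratian construction for the lattice BSQ equation into a classification. The non-oscillating Casoratian solutions with invertible $\Gamma$ are exactly the nondegenerate solutions that are flat along a dense set of rays. As a by-product, the algebraic decay \eqref{flat} on those rays improves itself to exponential decay in all but finitely many directions.

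We have not characterized the Casoratians with singular $\Gamma$, the oscillating ones, or the degenerate flat solutions. The extended BSQ systems and the higher lattice Gel'fand--Dikii equations are also not treated here.

\appendix
\section{Proof of Proposition \ref{main}}\label{A}

Clearly (iii) implies (i). Appendix \ref{A1} proves the last assertion and (ii)$\Rightarrow$(iii). The remaining parts prove (i)$\Rightarrow$(ii). There we construct Jost solutions on each ray, show that they fit together into one rational function of $\ka$, and read off $W$.

\subsection{Formulae for Casoratians}\label{A1}

\begin{lem}\label{L:cas}
If $W$ is admissible and $f$ has no zeros, then \eqref{cas} is a nondegenerate solution.
\end{lem}

\begin{proof}
Let $\cP(x)$ be the set of polynomials $R(\ka)$ with $y(R\,e(x;\cdot))=0$ for all $y\in W$. It is a $\C[\la]$-module of codimension $N$ in $\C[\ka]$. The condition $f(x)\ne0$ means that it has no nonzero element of degree $<N$. So it contains unique polynomials
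\begin{equation}\label{P}
P_i=\ka^{N+i-1}(1+\alpha\ka^{-1}+\beta_i\ka^{-2}+\cdots),\qquad i=1,2,3,\qquad\beta_2=\beta_3,
\end{equation}
with a common $\alpha$, and these form a basis over $\C[\la]$. Cramer's rule for $P_1$ and $P_2-\alpha P_1$ gives $g/f=-\alpha$, $s/f=\beta_1$ and $h/f=\alpha^2-\beta_2$. Thus \eqref{cas} reads
\begin{equation}\label{uws}
u=u_0+\alpha,\qquad w=w_0+u_0\alpha+\beta_1,\qquad\sigma=\beta_1-\beta_2 .
\end{equation}

The module $(a+\ka)^k\cP(n+k,m)$ consists of the elements of $\cP(n,m)$ that are divisible by $(a+\ka)^k$. Hence $P=(P_1,P_2,P_3)^T$ satisfies $(a+\ka)\wt P=LP$ for some polynomial matrix $L(\la)$. Comparing the three highest coefficients shows that $L$ has the form \eqref{L}, with some $V$, and that $\wt\beta_1=\beta_2+A\alpha-a\wt\alpha$. By \eqref{uws} the last relation is $\wt w-w=uA-\sigma$, which is the first equation of \eqref{BSQ}.

Since $W$ imposes no condition at $-a$, the quotient $\cP(n,m)/(a+\ka)^k\cP(n+k,m)$ is $\C[\ka]/(a+\ka)^k$. It is cyclic over $\C[\la]$ because $a\ne0$. For $k=1$ this gives $\det L=\la+a^3$, so $V$ is as in \eqref{dV}. For $k=2$ it shows that $\wt LL$ has rank two at $\la=-a^3$, which is \eqref{nd2}. The $m$ direction is the same. Finally $\wh LM=\wt ML$, because the $P_i$ form a basis, and this gives the third equation of \eqref{BSQ}.
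\end{proof}

\noindent\textbf{Proof of (ii)$\Rightarrow$(iii).}
The space $W$ is the direct sum of its parts over the eigenvalues of $\Gamma$, and each part involves at most three points $k\neq0$. Remove the lines $x\cdot(\mu(k)-\mu(k'))=0$, where $k,k'$ are distinct, untied points of the same part. In a closed sector that avoids these lines, order the points by the size of $x\cdot\mu(k)$ and filter each part accordingly, the largest terms being the leading ones.

Each graded piece lies in one $\cE_k$, or else it belongs to a tied pair. In the latter case it is the intersection or the projection in the definition of non-oscillation, and so it splits. As $\la$ is a local coordinate at $k\neq0$, a finite-dimensional invariant subspace of $\cE_k$ is spanned by $\delta_k,\dots,\delta_k^{(i)}$ for some $i$. Therefore the graded space $W_\infty$ is the annihilator of an ideal $Q(\ka)\C[\ka]$, with $Q$ monic of degree $N$.

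On derivatives of bounded order at $k$, multiplication by $e(x;\cdot)$ acts as $e(x;k)$ times a unipotent operator. This operator and its inverse grow polynomially in $x$ and preserve the graded pieces. So $e(x;\cdot)W\to W_\infty$ exponentially fast in the sector. It follows that $P\to Q\,\br$ exponentially fast, and \eqref{uws} gives (iii). \qed

\subsection{Jost solutions along a ray}

From now on assume (i). Fix a dense set $\cD$ of directions and a flat ray for each of them. If $a/b$ is real, we use the scaling $(u,v,w,a,b)\to(cu,c^2v,c^2w,ca,cb)$ to make $a,b$ real, and speak of the \emph{real case}. Let
\[
\Omega_\theta=\{\ka\ne0:\ \theta\cdot\mu(\ka)\le\theta\cdot\mu(\omega^{\pm1}\ka)\},
\]
with infinite values allowed. We say that $\ka$ is \emph{recessive} for $\theta$ if both inequalities are strict, and \emph{dominant} if it is recessive for $-\theta$. For the ray with direction $\theta$ put
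\[
\eta_j(\ka)=\sum_{i\ge j}\bigl(d_i|\ka|^{-1}+|V_i||\ka|^{-2}\bigr).
\]

\begin{lem}\label{L:jost}
For $\theta\in\cD$ there are a column $J_\theta(\ka)$ on $\Omega_\theta$ and a row $J^*_\theta(\ka)$ on $\Omega_{-\theta}$ with the following properties. At the points $x=x_j$ of the ray, the functions
\[
\chi(x;\ka)=T(x;\la)J_\theta(\ka)/e(x;\ka),\qquad \xi(x;\ka)=e(x;\ka)J_\theta^*(\ka)T(x;\la)^{-1}
\]
are continuous in $\ka$ and holomorphic at interior points. When $\eta_j(\ka)$ is small,
\begin{equation}\label{jost}
S_\ka^{-1}\chi(x_j;\ka)=(1,1,1)^T+O(\eta_j),\qquad \xi(x_j;\ka)S_\ka=(1,1,1)+O(\eta_j).
\end{equation}
For large $\ka$, the components of $S_\ka^{-1}\chi(x_j;\ka)$ differ from each other by $O\bigl(|\ka|^{-2}\sum_{i\ge j}(d_i+|V_i|)\bigr)$. Furthermore:
\begin{enumerate}
\item[(a)] $J_\theta^*(\ka')J_\theta(\ka)=0$ if $\ka'=\omega^{\pm1}\ka$, whenever both are defined.
\item[(b)] $\|T(x_j;\la)^{\pm1}\|\le C\exp\bigl(j\max_{\ka^3=\la}(\pm\theta\cdot\mu(\ka))\bigr)$, locally uniformly for $\la\ne0,-a^3,-b^3$.
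\end{enumerate}
\end{lem}

\begin{proof}
We solve for $\chi_j=\chi(x_j;\ka)$ backwards. For a step in the $n$ direction, $\chi_j$ is obtained from $\chi_{j+1}$ by applying
\[
(a+\ka)L^{-1}=\frac{\operatorname{adj}L}{\ka^2-a\ka+a^2}\quad\text{if }\theta_1>0,\qquad\qquad \frac{L}{a+\ka}\quad\text{if }\theta_1<0 .
\]
In each case $\Omega_\theta$ stays away from the zeros of the denominator. The $m$ direction is the same.

In the basis $\br(\ka),\br(\omega\ka),\br(\omega^2\ka)$ the recursion becomes $\chi_j=(\Delta_j+R_j)\chi_{j+1}$. Here $\Delta_j$ is the diagonal background matrix, whose first entry is $1$. By \eqref{L}, $R_j=O(d_j|\ka|^{-1}+|V_j||\ka|^{-2})$ when this quantity is small.

The entries of $\Delta_j\cdots\Delta_{i-1}$ have moduli $\exp\bigl(y\cdot(\mu(\ka)-\mu(\omega^\nu\ka))\bigr)$, where $y=x_i-x_j$. They are uniformly bounded on $\Omega_\theta$. Indeed, since $a^3\neq b^3$, at every $\ka$ one of the two components of $\mu(\ka)-\mu(\omega^\nu\ka)$ is bounded by a fixed constant, and $y$ is a nonnegative multiple of $\theta$ up to a bounded error in that component. Hence
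\[
\chi_j=(1,0,0)^T+\sum_{i\ge j}\Delta_j\cdots\Delta_{i-1}R_i\chi_{i+1}
\]
can be solved by iteration where $\eta_j$ is small. The recursion extends the solution to all $j\ge0$, and we put $J_\theta=\chi_0$.

For large $\ka$ the matrix $R_i$ is diagonal up to $O((d_i+|V_i|)|\ka|^{-2})$, because $A-a$ multiplies the identity in \eqref{L}. Applied to the last two components of $\chi_j$, this gives the refined estimate. The row $\xi$ is constructed in the same way.

For (a), the product equals $\xi(x_j;\ka')\chi(x_j;\ka)$ times a bounded factor, and it tends to $0$ because $\br^*(\ka')\br(\ka)=0$. Part (b) is Gronwall's inequality for a summable perturbation of the background.
\end{proof}

The next lemma describes the Jost solutions near $\ka=0$. This is where the precise rates in \eqref{flat} are needed.

\begin{lem}\label{L:zero}
For $\theta\in\cD$ there are invertible matrices $G_\theta(\ep)$ such that, as $\ep\to0$, uniformly for $\frac12\le|t|\le1$ and up to nonzero scalar factors,
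\begin{align*}
G_\theta(\ep)J_\theta(\ep t)&=\br(t)+o(1)&&\text{if }\ep t\in\Omega_\theta,\\
J_\theta^*(\ep t)G_\theta(\ep)^{-1}&=\br^*(t)+o(1)&&\text{if }\ep t\in\Omega_{-\theta}.
\end{align*}
\end{lem}

\begin{proof}
By \eqref{flat}, $\eta_j(\ep t)\to0$ if $j\ge c/\ep$ for a fixed $c>0$. So we can choose $j=j(\ep)\to\infty$ with $\ep j\to0$ and $\eta_j(\ep t)\to0$. Put $G_\theta(\ep)=S_\ep^{-1}T(x_j;0)$. In view of \eqref{jost}, it is enough to show that
\begin{equation}\label{ratio}
S_\ep^{-1}\,T(x_j;\la)T(x_j;0)^{-1}S_\ep\to I\qquad\text{for }|\la|\le\ep^3 .
\end{equation}

Let $D_i=S_{1/i}$ and $T_{ik}=D_k^{-1}T(x_i,x_k;\la)D_i/e(x_k-x_i;0)$. From \eqref{L},
\[
D_i^{-1}LD_i=a+i^{-1}\Lambda(0)+O(id+i^2|V|+i^2|\la|).
\]
With $z=\theta_1/a+\theta_2/b$, this gives
\[
T_{i,2i}=\operatorname{diag}(1,2,4)\exp(z\Lambda(0))+o(1)+O(i^3|\la|)\qquad(i\to\infty,\ 2i\le j).
\]
It also shows that $T_{ik}^{\pm1}$ is bounded for $i\le k\le\min(2i,j)$. The limit matrix is triangular with eigenvalues $1,2,4$. Multiplying dyadic blocks in its eigenbasis, we obtain for small $\ep$
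\[
\|T_{ij}\|\le C(j/i)^{9/4},\qquad\|T_{ji}\|\le C(j/i)^{1/4},\qquad1\le i\le j .
\]
The parameter $\la$ enters $L$ and $M$ only through $\la E_{31}$, where $E_{31}$ is the matrix unit. Therefore
\[
T(x_j;\la)T(x_j;0)^{-1}-I=\la\sum\pm T(y',x_j;\la)\,E_{31}\,T(x_j,y;0),
\]
summed over the first $j$ edges $y\to y'$ of the ray, each oriented towards increasing $n$ or $m$. Since $E_{31}=i^2D_iE_{31}D_i^{-1}$, the conjugate of this sum by $D_j$ has size at most $C|\la|\sum_{i\le j}i^2(j/i)^{5/2}=O(|\la|j^3)$. Replacing $D_j$ by $S_\ep$ costs a factor $(\ep j)^{-2}$. What remains is $O(\ep j)$, which proves \eqref{ratio}.
\end{proof}

\subsection{Comparison of different rays}

Let $\la\ne0,-a^3,-b^3$. We call a cube root $\ka$ of $\la$ a \emph{vertex} if it is recessive for some direction. This means that $\mu(\ka)$ does not lie on the closed segment joining $\mu(\omega\ka)$ and $\mu(\omega^2\ka)$. The directions for which a vertex is recessive form an open arc, and it is dominant on the opposite arc.

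\begin{lem}\label{L:match}
Let $\ka$ be a vertex. The line $\ell(\ka)=\C J_\theta(\ka)$ is the same for all $\theta\in\cD$ for which $\ka$ is recessive. The plane $\Pi(\ka)=\ker J^*_\theta(\ka)$ is the same for all $\theta\in\cD$ for which $\ka$ is dominant. Both are holomorphic in $\ka$, and $\ell(\ka)\subset\Pi(\ka')$ for distinct vertices over the same $\la$.
\end{lem}

\begin{proof}
Let $x_j,x_j'$ be the rays with directions $\theta,\theta'\in\cD$. We claim that for each $\ep>0$,
\begin{equation}\label{cross}
\|T(x_j,x_j';\la)^{\pm1}\|\le Ce^{\ep j}
\end{equation}
as soon as $|\theta-\theta'|$ is below a threshold that depends only on $a,b,\la,\ep$.

Choose $0<\rho<\min(|\la|,|a|^3,|b|^3)$ so small that both components of $\mu(k)-\mu(0)$ have modulus at most $\ep/4$ when $|k|^3=\rho$. Let $r=j|\theta-\theta'|+O(1)$ be the lattice distance from $x_j$ to $x_j'$. We compute the transfer matrix in two ways.

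First we go through the origin. By Lemma \ref{L:jost}(b), on the circle $|\la'|=\rho$ we have
\[
\|T(x_j,x_j';\la')\|\le C\,C_1^{\,r}e^{\ep j/2}.
\]
Next we go along a shortest path. This shows that $(\la'+a^3)^r(\la'+b^3)^rT(x_j,x_j';\la')$ is a polynomial in $\la'$ of degree at most $3r$. By the maximum principle outside the circle, its norm at $\la$ is at most $(|\la|/\rho)^{3r}$ times its maximum on the circle. So $\|T(x_j,x_j';\la)\|\le C\,C_2^{\,r}e^{\ep j/2}$, where $C_2$ depends only on $a,b,\la,\rho$. Together with the same bound for the reversed path, this proves \eqref{cross}.

Now let $\ka$ be recessive for both directions, and let $\mu_1<\mu_2\le\mu_3$ be the three values of $\theta\cdot\mu$ over $\la$. Put $Y_j=T(x_j;\la)J_\theta(\ka)$ and $Y_j'=T(x_j;\la)J_{\theta'}(\ka)$. By \eqref{jost} and \eqref{cross},
\[
\|Y_j\|\le Ce^{j\mu_1},\qquad\|Y_j'\|\le Ce^{j(\theta'\cdot\mu(\ka)+\ep)}.
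\]
If $J_\theta(\ka)$ and $J_{\theta'}(\ka)$ are independent, then Lemma \ref{L:jost}(b) gives
\[
\|Y_j\times Y_j'\|\ge c\,|\det T(x_j;\la)|\,\|T(x_j;\la)\|^{-1}\ge c'e^{j(\mu_1+\mu_2)} .
\]
These bounds are incompatible when $\ep$ and $|\theta-\theta'|$ are small. The smallness needed is uniform on compact subarcs of the recessive arc. Since $\cD$ is dense, $\ell(\ka)$ does not depend on $\theta$. The same argument for $(T^T)^{-1}$ treats $\Pi(\ka)$.

Finally, given two vertices there is a direction in $\cD$ for which the first is recessive and the second dominant. The inclusion then follows from Lemma \ref{L:jost}(a).
\end{proof}

In the real case, fix $\theta^+\in\cD$ with the same signs as $(a,b)$, and $\theta^-\in\cD$ with the opposite signs. On a circle $|\ka|=\text{const}$, the function $\theta^+\cdot\mu$ increases with $\operatorname{Re}\ka$ and $\theta^-\cdot\mu$ decreases. Thus $\Omega_{\theta^-}=\Omega_{-\theta^+}$ is the sector $|\arg\ka|\le\pi/3$, and $\Omega_{\theta^+}=\Omega_{-\theta^-}$ is the opposite sector.

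Over a real $\la\neq0$ there is a real root $\ka_3$ and a tied pair $\ka_1=\overline{\ka_2}$. Let $\theta$ be the one of $\theta^\pm$ for which $\ka_3$ is dominant, and $\theta'$ the other. Continue the roots to a small disc in the $\la$-plane. The real axis cuts the disc into halves $H_1,H_2$, and in $H_i$ the root $\ka_i$ is recessive for $\theta$ and dominant for $\theta'$. The next lemma says that there is no reflection.

\begin{lem}\label{L:refl}
In the real case, $J^*_{\theta'}(\ka_2)J_\theta(\ka_1)=J^*_{\theta'}(\ka_1)J_\theta(\ka_2)=0$ for real $\la\neq0$.
\end{lem}

\begin{proof}
By symmetry and continuity it suffices to prove the first identity on a dense set. On the circle $|\ka|=|\ka_3|$, regard $\mu$ as a curve parametrized by $\tau=\operatorname{Re}\ka$. Its slope is
\[
\frac{a+\ka_3^2/a+2\tau}{b+\ka_3^2/b+2\tau},
\]
which is strictly monotone in $\tau$ unless $\ka_3^2=ab$. So, apart from finitely many $\la$, the tangent vector $\nu(\la)$ at $\tau=\operatorname{Re}\ka_1=-\ka_3/2$ is independent of the chord $\mu(\ka_3)-\mu(\ka_1)$. The slope of $\nu$ is a nonconstant rational function of $\ka_3$, because $a\ne b$. Hence for a dense set of real $\la_0\ne0,-a^3,-b^3$ there is $\vartheta\in\cD$ such that
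\[
\vartheta\cdot(\mu(\ka_3)-\mu(\ka_1))>0\ \text{ at }\la_0,\qquad\vartheta\cdot\nu(\la)\ \text{ changes sign at }\la_0 .
\]
Then $\ka_1\in\Omega_\vartheta$ for all real $\la$ near $\la_0$. As $\la$ approaches the real axis,
\[
\vartheta\cdot(\mu(\ka_1)-\mu(\ka_2))=(\vartheta\cdot\nu+o(1))\operatorname{Re}(\ka_1-\ka_2).
\]
So a real $\la$ on one side of $\la_0$ is a limit of points of $H_1$ where $\ka_1$ is recessive for $\vartheta$, and a real $\la$ on the other side is a limit of such points of $H_2$.

By Lemma \ref{L:match} and continuity, $J_\vartheta(\ka_1)$ is proportional to $J_\theta(\ka_1)$ on the first side, and is annihilated by $J^*_{\theta'}(\ka_2)$ on the second. Both statements therefore hold at $\la_0$, where $J_\vartheta(\ka_1)\neq0$.
\end{proof}

\subsection{Rationality of the Jost line}

We use repeatedly that a meromorphic vector function of one variable, not identically zero, defines a holomorphic map to projective space.

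\begin{lem}\label{L:rat}
There is a polynomial vector $\varphi(\ka)$ without zeros that spans $\ell(\ka)$ at every vertex. Its components are monic of degrees $N,N+1,N+2$ for some $N\ge0$. If we write $\varphi(\ka)=H(\la)\br(\ka)$ with a polynomial matrix $H$, then $\det H(0)\ne0$.
\end{lem}

\begin{proof}
We extend $\ell$ to the whole $\ka$-sphere in four steps.

\emph{Step 1: points without ties.} Let $X$ be the $\la$-plane without $0,-a^3,-b^3$ and, in the real case, without the real axis. Over each $\la\in X$ at least two roots, say $\ka_1$ and $\ka_2$, are vertices. Write $\ell_i=\ell(\ka_i)$ and $\Pi_i=\Pi(\ka_i)$.

Call $\la$ \emph{good} if $\ell_1\not\subset\Pi_1$ and $\ell_2\not\subset\Pi_2$. Then $\C^3=\ell_1\oplus\ell_2\oplus(\Pi_1\cap\Pi_2)$. If $\ka_3$ is also a vertex, Lemma \ref{L:match} forces $\ell_3=\Pi_1\cap\Pi_2$ and $\Pi_3=\ell_1+\ell_2$. So goodness does not depend on the chosen pair, and the other points are locally the zeros of a holomorphic function.

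Each component of $X$ contains good points. Indeed, for large $\ka$,
\begin{equation}\label{large}
\theta\cdot\mu(\ka)=(\theta_1+\theta_2)\log|\ka|+\operatorname{Re}\frac{\theta_1a+\theta_2b}{\ka}+O(|\ka|^{-2}).
\end{equation}
Let $\la\to\infty$ with a generic fixed argument. Two fixed, nearly opposite directions in $\cD$ then order the three roots in opposite ways, and \eqref{jost} with $j=0$ shows that $\la$ is good.

Thus the points of $X$ that are not good are isolated, and $\ell_3=\Pi_1\cap\Pi_2$ extends $\ell$ holomorphically over $X$. At good points,
\begin{equation}\label{inc}
\Pi(\ka)=\ell(\omega\ka)+\ell(\omega^2\ka)\qquad\text{for every vertex }\ka.
\end{equation}

If $a/b\notin\R$, then $\ell$ also extends over $\la=-a^3$. The root $-a$ is recessive whenever $\theta_1>0$. The other two roots are not tied, so each is recessive for some $\theta\in\cD$ with $\theta_1<0$. The point $\la=-b^3$ is similar.

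\emph{Step 2: the real axis in the real case.} Let $\la_0\ne0$ be real, possibly $-a^3$ or $-b^3$, and use the notation of Lemma \ref{L:refl}. Both $\ell_3$ and $\Pi_3$ are holomorphic near $\la_0$. Choose distant points $x,x'$ on the rays $\theta,\theta'$, and transport lines and planes to these points by $T$. This does not affect meromorphy.

Take $\chi$ from the ray $\theta$ and $\xi$ from the ray $\theta'$. By Lemma \ref{L:jost}, for real $\la$ near $\la_0$ the vectors $\chi_i=\chi(x;\ka_i)$, $i=1,2$, form a basis of $\Pi_3$ at $x$. Likewise the rows $\xi_i=\xi(x';\ka_i)$ form a basis of the dual of $\C^3/\ell_3$ at $x'$.

The matrix $T(x,x';\la)$ induces a meromorphic map $F:\Pi_3\to\C^3/\ell_3$, invertible at good points. Multiply $F$ by a power of $\la-\la_0$ to make it holomorphic and nonzero at $\la_0$. By Lemma \ref{L:refl} it is diagonal in these bases for real $\la$. So we may assume that $\xi_1F\chi_1\ne0$ at $\la_0$. Then, near $\la_0$,
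\[
F\ell_1=\begin{cases}\C F\chi_1&\text{in }H_1,\\ \ker\xi_2&\text{in }H_2,\end{cases}
\qquad\qquad
\ell_2=\begin{cases}\ker(\xi_1F)&\text{in }H_1,\\ \C\chi_2&\text{in }H_2.\end{cases}
\]
All four expressions are continuous up to the real axis, where they agree in pairs. By Morera's theorem $F\ell_1$ and $\ell_2$ are holomorphic near $\la_0$. Hence $\ell$ is holomorphic on $\C\setminus\{0\}$.

\emph{Step 3: $\ka=\infty$.} If $a/b\notin\R$, then $\theta_1a+\theta_2b$ takes every argument. By \eqref{large}, there are finitely many directions in $\cD$ such that every large $\ka$ is recessive for one of them. In the real case $\theta^\pm$ cover two sectors, and in the other two $\ell(\ka)=\Pi(\omega\ka)\cap\Pi(\omega^2\ka)$, with the planes supplied by $\theta^\pm$. In both cases \eqref{jost} gives
\begin{equation}\label{inf}
S_\ka^{-1}\ell(\ka)\to\C(1,1,1)^T\qquad(\ka\to\infty),
\end{equation}
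so $\ell$ is holomorphic at $\infty$.

\emph{Step 4: $\ka=0$.} Any three of the vectors $\br(t)$ are independent. So a matrix $K$ with $K\br(t)\in\C\br(t)$ for infinitely many $t$ is scalar. We use this to compare the matrices of Lemma \ref{L:zero}.

Suppose $a/b\notin\R$. For small $\ka$ we have $\theta\cdot(\mu(\ka)-\mu(0))=\operatorname{Re}(z\ka)+O(|\ka|^2)$, and $z=\theta_1/a+\theta_2/b$ takes every argument. So a punctured disc is covered by finitely many overlapping sectors, in each of which $\ka$ is recessive for a fixed direction of $\cD$. Let $\theta,\theta'$ belong to overlapping sectors, and let $K$ be a limit point, as $\ep\to0$, of $G_{\theta'}G_\theta^{-1}$ divided by its norm. Lemmas \ref{L:zero} and \ref{L:match} give $K\br(t)\in\C\br(t)$ on the overlap, so $K$ is scalar.

In the real case define $K$ in the same way from $G_{\theta^-}G_{\theta^+}^{-1}$. Lemmas \ref{L:zero} and \ref{L:refl} give $\br^*(\omega^{\pm1}t)K\br(t)=0$ on a segment of the half-line $\arg t=\pm2\pi/3$. These are polynomial identities, so both hold for all $t$. For $t\neq0$ the two rows $\br^*(\omega^{\pm1}t)$ have common kernel $\C\br(t)$, and again $K$ is scalar.

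Thus a single family $G(\ep)$ serves all the directions used. Covering the sectors as in Step 3, we get
\begin{equation}\label{conic}
G(\ep)\ell(\ep t)\to\C\br(t)\qquad\text{uniformly for }\tfrac12\le|t|\le1 .
\end{equation}
Apply this with $\ep$ and with $\ep/2$ on the circle $|\ka|=\ep/2$. It shows that $G(\ep)G(\ep/2)^{-1}$ is a multiple of $\operatorname{diag}(1,\frac12,\frac14)+o(1)$.

Consider the cone of rows $\gamma$ with $|\gamma_2|+|\gamma_3|<|\gamma_1|/2$. If $\ep_0$ is small and $c\,G(\ep_0)^{-1}$ lies in this cone, then so does $c\,G(2^{-i}\ep_0)^{-1}$ for all $i\geq0$. For $\gamma$ in the cone, $|\gamma\,\br(t)|>|\gamma_1|/2$ on $|t|\le1$. By \eqref{conic}, there is therefore an open set of rows $c$ that do not annihilate $\ell(\ka)$ for any $0<|\ka|\le\ep_0$. So $\ell$ is bounded in an affine chart, and its singularity at $0$ is removable.

We conclude that $\ell$ is spanned by a polynomial vector $\varphi$ without zeros. The degrees and leading coefficients follow from \eqref{inf}.

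For $c$ in the open set above, $c\,\varphi(\ka)$ has no zeros in $|\ka|\le\ep_0$. On the circle $|\ka|=\ep=2^{-i}\ep_0$ we may write $G(\ep)\varphi(\ep t)=k(t)(\br(t)+o(1))$ with a scalar $k(t)$. Applying $c\,G(\ep)^{-1}$ shows that $k$ has winding number $0$. Hence
\[
\det\bigl(\varphi(\ka),\varphi(\omega\ka),\varphi(\omega^2\ka)\bigr)=\text{const}\cdot\ka^3\det H(\la)
\]
has the same winding number as $\det(\br(t),\br(\omega t),\br(\omega^2t))$, namely $3$. So $\det H(0)\ne0$.
\end{proof}

\subsection{Recovering the Casoratians}

Put $P(x;\ka)=T(x;\la)\varphi(\ka)/e(x;\ka)$, so that $(a+\ka)\wt P=LP$ and $(b+\ka)\wh P=MP$. We now complete the proof of (i)$\Rightarrow$(ii).

\medskip\noindent\textbf{$P$ is a polynomial.}
Poles can occur only over $\la=-a^3$ and $\la=-b^3$. We treat the first point, where $M$ is invertible.

Take $\chi$ from a ray with $\theta_1>0$. It is holomorphic at $\ka=-a$ along the ray. The relation $\chi=(a+\ka)L^{-1}\wt\chi$ and the invertibility of $M$ extend this to all $x\in\Z^2$. From $L\chi=(a+\ka)\wt\chi$ we see that $\chi(x;-a)\in\ker L$.

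If $\chi(x;-a)=0$, the same relation puts $\wt\chi(x;-a)$ in $\operatorname{im}L\cap\ker\wt L$, which is $0$ by \eqref{nd2}. The zero would then spread to the whole half-plane to the right of $x$, contrary to \eqref{jost}. So $\chi(x;-a)$ spans $\ker L$ for every $x$. In particular $P$ is holomorphic at $-a$, being $\chi$ times a scalar function that is holomorphic there.

Dually, take $\xi$ from a ray with $\theta_1<0$. It is holomorphic at $-a$ for all $x$, and $\wt\xi(x;-a)$ spans the left kernel of $L$. By \eqref{nd2}, $\xi\chi\ne0$ at $\ka=-a$.

Regard $\xi$ as a function of $\la$ near $-a^3$. By \eqref{inc} it annihilates $T(x;\la)\varphi(\ka)$ on the other two branches, where $\ka$ is near $-\omega a$ or $-\omega^2a$. At $\la=-a^3$ the matrix $\operatorname{adj}L$ is a multiple of $\chi\wt\xi$. Hence
\[
\operatorname{adj}L=\text{const}\cdot\chi(x;-a)\,\wt\xi+(\la+a^3)B(\la)
\]
with $B$ holomorphic, and on those two branches $L^{-1}$ acts on the solution as $B(\la)$. By induction along a path,
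\begin{equation}\label{branch}
T(x;\la)\varphi(\ka)=B_x(\la)\varphi(\ka)\qquad\text{near }\ka=-\omega a,\,-\omega^2a,
\end{equation}
with $B_x$ holomorphic at $\la=-a^3$. So $P$ has no poles. By \eqref{L}, its components are monic of degrees $N,N+1,N+2$ for every $x$.

\medskip\noindent\textbf{The space $W$.}
The $\C[\la]$-module generated by the components of $\varphi$ has codimension $N$ in $\C[\ka]$, and it contains $\det H(\la)\,\C[\ka]$. Let $W$ be its annihilator. Then $W$ is an $N$-dimensional invariant subspace of $\bigoplus\cE_k$, where $k$ runs over the zeros of $\det H(\ka^3)$. By Lemma \ref{L:rat}, $\Gamma$ is invertible.

The part of $W$ over a point $\la_0$ annihilates $c(\la)\varphi(\ka)$ for every row $c$ that is holomorphic at $\la_0$. For $\la_0=-a^3$, let $c$ be an arbitrary holomorphic multiple of $\xi(0;\cdot)$. Then $c\varphi$ is arbitrary near $-a$ and vanishes on the other two branches. So $W$ has no component in $\cE_{-a}$, and similarly none in $\cE_{-b}$. Thus $W$ is admissible.

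The same remark and \eqref{branch} show that the components of $P(x;\cdot)$ lie in the module $\cP(x)$ of Lemma \ref{L:cas}. They generate a module of codimension $N$, which must then equal $\cP(x)$. It has no nonzero element of degree $<N$, so $f(x)\ne0$.

\medskip\noindent\textbf{The fields.}
Write $P_i=\ka^{N+i-1}(1+\alpha_i\ka^{-1}+\beta_i\ka^{-2}+\cdots)$. Along a flat ray, $P$ is proportional to $\chi$ for an unbounded set of $\ka$. The refined estimate in Lemma \ref{L:jost} shows that $\alpha_1=\alpha_2=\alpha_3$ on the ray, and that the differences of the $\beta_i$ tend to $0$ along it.

The equation $(a+\ka)\wt P=LP$ gives $a+\wt\alpha_i=A+\alpha_{i+1}$, with indices modulo $3$, and similarly in the $m$ direction. So the $\alpha_i$ have a common value $\alpha$ everywhere, and $u-u_0-\alpha$ is constant.

At the next order, put $\pi_1=\beta_2-\beta_1+\sigma$ and $\pi_2=\beta_3-\beta_2$. Either shift sends $(\pi_1,\pi_2)$ to $(\pi_2,-\pi_1-\pi_2)$. This linear map has order three, and the pair tends to $0$ along a ray, so the pair vanishes identically. Thus $P$ is the triple \eqref{P}, and $\sigma=\beta_1-\beta_2$.

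By \eqref{uws}, our solution and the Casoratian solution defined by $W$ have the same $\wt u-u$, $\wh u-u$ and $\sigma$. We choose $c_1$ so that $u$ agrees. Since $\wt w-w=uA-\sigma$, and likewise for $\wh w-w$, we can choose $c_2$ so that $w$ agrees. Then $v=u^2-w+\sigma$ agrees as well.

\medskip\noindent\textbf{$W$ is non-oscillating.}
Only the real case has to be considered. Use the notation of Step 2 at a real $\la_0\neq0$, and localize the modules $\cP$ at $\la_0$. Their elements are then triples of germs, one for each root.

At $x$ the lines $\ell_1,\ell_2$ are distinct at $\la_0$, being spanned by $\chi_1,\chi_2$. So the projection of $\cP(x)$ to the first two branches is a direct sum of one module for each branch. Its annihilator is the intersection of $e(x;\cdot)W$ with $\cE_{\ka_1}\oplus\cE_{\ka_2}$, which therefore splits.

At $x'$ the planes $\ell_2+\ell_3$ and $\ell_1+\ell_3$, continued to $\la_0$, are distinct there, being the kernels of $\xi_1,\xi_2$. So every holomorphic row that annihilates $\ell_3$ is a sum of holomorphic rows annihilating these two planes. Hence the elements of $\cP(x')$ that vanish on the third branch also form a direct sum. Its annihilator is the projection of $e(x';\cdot)W$ to $\cE_{\ka_1}\oplus\cE_{\ka_2}$, which therefore splits too.

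Multiplication by $e$ is invertible on each $\cE_k$ with $k\neq-a,-b$, so both splittings hold for $W$ itself. This proves (ii). \qed

\end{document}
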